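# Generators and relations for the mod 2 cohomology rings of oriented Grassmannians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give generators and relations for the mod 2 cohomology ring of the oriented Grassmannian $\widetilde{\mathrm{Gr}}_k(n)$ for all $n\ge k\ge3$. This extends the presentation found by Matszangosz and Wendt for $k=3$. For $k=4$ the presentation is in closed form, and we determine a minimal generating set. For arbitrary $k$ it is given by an explicit recursion along the reflection $n\mapsto 2^t-n$, and its number of generators is optimal up to a factor depending only on $k$. For odd $k$, the numbers of generators and relations are bounded independently of $n$. For even $k\ge4$, the minimal number of generators is unbounded, and we determine its order of growth.

## 1. Introduction

Borel's presentation of the mod 2 cohomology of the real Grassmannian $\mathrm{Gr}_k(n)$ has $k$ generators and $k$ relations, whatever $n$ is. The double cover $\widetilde{\mathrm{Gr}}_k(n)$ needs further generators, whose number and degrees vary irregularly with $n$. This paper constructs these generators and the relations between them. All cohomology has coefficients in $\mathbb F_2$.

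### 1.1. The problem and earlier results

Ozawa [Oz] expressed the Betti numbers as ranks of combinatorial matrices. Korbaš and Rusin [KR] computed the ring for $k=2$. For $k=3$, Basu and Chakraborty [BC] found the degrees of the generators, and the cases $2^t-3\le n\le 2^t$ were studied in [CP, JP]. Matszangosz and Wendt [MW1, Theorem 1.1] gave a presentation for $k=3$ and $2^{t-1}<n\le 2^t-4$.

For $k=4$ and $n=2^t$, Colović, Jovanović and Prvulović [CJP] determined the ring up to the coefficients of one quadratic relation. For $k=4$ and all $n$, the characteristic rank [PR] and the cup-length [Su] are known. For general $k$, two families of classes outside the subring of Stiefel–Whitney classes are described in [MW2]. The computer calculations in [MW1, Section 9] show that there are other generators from $k=4$ on. Their origin is left open there.

### 1.2. The setup

Let $W_1=\mathbb F_2[w_1,\dots,w_k]$, $W_2=W_1/(w_1)$ and $w=1+w_1+\dots+w_k$. Let $Q_r$ be the degree $r$ part of $1/w$, and let $q_r$ be its image in $W_2$. Both vanish for $r<0$. Put
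$$H=H_k(n)=\mathrm H^*(\mathrm{Gr}_k(n))=W_1/(Q_{n-k+1},\dots,Q_n).$$
Following [MW1], the *characteristic subring* $C=C_k(n)$ and the *anomalous module* $K=K_k(n)$ are the cokernel and the kernel of $w_1$ on $H$. Thus $C=W_2/(q_{n-k+1},\dots,q_n)$. The Gysin sequence of the double cover $\pi$ gives
$$0\to C\xrightarrow{\pi^*}\mathrm H^*(\widetilde{\mathrm{Gr}}_k(n))\xrightarrow{\delta}K\to0. \tag{1.1}$$
The main task is to find generators and relations for $K$.

The answer depends on the following sequence. Put $n_0=n$. As long as $n_{a-1}\ge4$, write
$$n_{a-1}=N_a+s_a,\qquad n_a=N_a-s_a,\qquad N_a\text{ a power of }2,\quad 0<s_a\le N_a .$$
After $\ell=\ell(n)\le\log_2n$ steps we reach $p:=n_\ell\in\{0,1,2,3\}$. For example, $n=5,11,21,43,85,\dots$ have $\ell=1,2,3,4,5,\dots$.

### 1.3. The case $k=4$

Index $4\times4$ matrices by $0,1,2,3$. For alternating matrices $X,Y$, let $X^*$ be the alternating matrix with $X^*_{ij}=X_{i'j'}$ whenever $\{i,j,i',j'\}=\{0,1,2,3\}$, and put $\langle X,Y\rangle=\sum_{i<j}X_{ij}Y^*_{ij}$. Define
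$$G=(q_{i+j-3}),\qquad B_s=(q_{2s+i+j-3}+w_3q_{s+i-3}q_{s+j-3}).$$
The matrices $B_s$ are alternating. Put $\beta_a=B_{s_a}$ if $\ell-a$ is even, and $\beta_a=GB_{s_a}^*G$ if $\ell-a$ is odd.

**Theorem 1.1.** *For every $n\ge4$, the $C$-algebra $\mathrm H^*(\widetilde{\mathrm{Gr}}_4(n))$ is presented by generators $g_1,\dots,g_\ell$ with $\deg g_a=2(n-s_a)-4$ and the relations*
$$\sum_{a=1}^{\ell}(\beta_a)_{ip}\,g_a=0\qquad(0\le i\le 3,\ i\ne p),\tag{1.2}$$
$$w_4^{s_c}g_c=\sum_{a<c}\langle\beta_a,\beta_c\rangle\,g_a\qquad(1\le c\le\ell),\tag{1.3}$$
$$g_a^2=w_4^{s_1+\dots+s_{a-1}}\,q_{N_a-2}^2\,g_a,\qquad g_ag_c=0\quad(a\ne c).\tag{1.4}$$
*The generating set is minimal unless $\ell\ge2$ and $s_{\ell-1}=1$. In that case it becomes minimal when $g_{\ell-1}$ is omitted.*

### 1.4. The case of arbitrary $k$

Write $n=N+s$ with $N$ a power of $2$ and $0<s\le N$, and put $m=N-s$. For $2i+j=k$, let $W_1$ act on $H_j(m)\otimes H_i(s)$ by $w\mapsto w'\otimes c$. Here $w'$ and $c=1+c_1+\dots+c_i$ are the total Stiefel–Whitney classes of the two factors. We give $c_r$ degree $2r$ and $1\otimes1$ degree $js+i(N-i-2j)$. By convention $H_0(m)=\mathbb F_2$, and $H_j(m)=0$ for $j>m$. Put
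$$\bar H^\pm=\bigoplus_{2i+j=k,\ (-1)^{i+j}=\pm1}H_j(m)\otimes H_i(s),\qquad \bar H=\bar H^+\oplus\bar H^-.$$
Let $\bar K^\pm$ and $\bar C^\pm$ be the kernel and cokernel of $w_1$ on $\bar H^\pm$. They are the same sums with $K_j(m)$ and $C_j(m)$ in place of $H_j(m)$.

**Theorem 1.2.** *Let $3\le k\le n$.*

*(a) There are $C$-submodules $K^{(0)}\subseteq K^{(1)}\subseteq K$ with*
$$K^{(0)}=C\cdot w_1^{2N-1},\qquad K^{(1)}/K^{(0)}\cong\bar C^-,\qquad K/K^{(1)}\cong\bar K^+,$$
*where the degrees of $\bar C^-$ are raised by $N-1$.*

*(b) Let $\mathcal B$ and $\mathcal Y^+$ be the generating families of $\bar H$ and $\bar K^+$ from Section 4.2. The $C$-algebra $\mathrm H^*(\widetilde{\mathrm{Gr}}_k(n))$ is presented by generators*
$$E,\qquad A_b\ \ (b\in\mathcal B),\qquad D_y\ \ (y\in\mathcal Y^+)$$
*of degrees $2N-1$, $\deg b+N-1$ and $\deg y$. The linear relations are (R1)–(R4) of Section 4.3. The quadratic relations are*
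$$D_yD_{y'}=(1+\deg y)\,\iota(y')\,D_y,$$
*with $\iota\colon\bar H\to H$ as in Section 3.1, together with the vanishing of all other products of two generators.*

Let $\mu_k(n)$ be the minimal number of generators of $\mathrm H^*(\widetilde{\mathrm{Gr}}_k(n))$ as a $C$-algebra.

**Theorem 1.3.** *Fix $k\ge3$, and let $n>k$. All implied constants depend only on $k$.*

*(a) If $k$ is odd, the presentation of Theorem 1.2 has $O(1)$ generators and relations.*

*(b) If $k$ is even, it has $O(\ell^{\lfloor k/4\rfloor})$ generators and $O(\ell^{\lceil k/4\rceil})$ linear relations, and $\mu_k(n)=\Theta(\ell^{\lfloor k/4\rfloor})$.*

*(c) If $k=4r$, then $\mu_k(n)=1\cdot3\cdots(2r-1)\,\ell^{\,r}+O(\ell^{\,r-1})$.*

For $k\ge5$ we obtain a recursion rather than a closed formula, and the presentation need not be minimal.

The proofs have four steps:

- (I) We compute the homology of the square-zero operator $w_1^N$ on $H$ as a $W_1$-module, and lift classes from it to $K$ (Propositions 3.1 and 3.2).
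- (II) We deduce a presentation of $K$ (Proposition 4.3).
- (III) For $k=4$, we compute the Koszul homology using alternating matrices (Proposition 5.2).
- (IV) We split (1.1) and compute the remaining products (Proposition 6.1).

Several ideas come from earlier work. The Koszul description of $K$ is from [MW1]. Step (I) is modelled on the formula of Himstedt and Symonds [HS] for exterior powers of modules over cyclic 2-groups, which already contains the reflection $N+s\mapsto N-s$ and the parity of $i+j$. Korhonen [Ko] treated exterior squares of nilpotent operators. The count of $\ell$ generators and $\ell+3$ linear relations in Theorem 1.1 matches the Buchsbaum–Eisenbud description of almost complete intersections of codimension three [BE]. Step (IV) uses the lift of the Wronski map to the oriented Grassmannian, as in Eremenko and Gabrielov [EG].

### 1.5. Structure of the paper

Section 2 recalls two descriptions of $K$. Sections 3–6 carry out steps (I)–(IV). Section 7 proves Theorem 1.3, and Section 8 compares the results with earlier computations.

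## 2. Notation and recollections

### 2.1. Schubert classes as wedge products

Let $\Lambda$ be the exterior algebra over $\mathbb F_2$ on $e_0,\dots,e_{n-1}$, and put $e_a=0$ for $a\ge n$. Identify the Schubert class of a partition $(\lambda_1,\dots,\lambda_k)$ with $e_{\lambda_k}\wedge e_{\lambda_{k-1}+1}\wedge\dots\wedge e_{\lambda_1+k-1}$. Then $\Lambda=\bigoplus_kH_k(n)$. We always write $\wedge$ for the product in $\Lambda$. Juxtaposition denotes the cup product.

By Pieri's rule, $w$ acts as the algebra automorphism $e_a\mapsto e_a+e_{a+1}$, and $w_1$ acts as the derivation $e_a\mapsto e_{a+1}$. The square of a derivation is a derivation in characteristic 2. So $w_1^{2^t}$ is the derivation $e_a\mapsto e_{a+2^t}$.

For the Poincaré pairing, the dual of the monomial basis is obtained by replacing each $e_a$ with $e_{n-1-a}$.

### 2.2. The Koszul description

We use the following result of [MW1, Section 5.2]. Send a syzygy $\sum_{r=n-k+1}^nf_rq_r=0$ over $W_2$ to
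$$\Big(\sum f_rQ_r\Big)\big/w_1\in H,\tag{2.1}$$
using any lifts of the $f_r$ to $W_1$. This induces an isomorphism from the first Koszul homology of $(q_{n-k+1},\dots,q_n)$ onto $K$.

In particular, for $k\le2$ and $n\ge k$, the $C$-module $K$ is free of rank one. Its generator is $1$ for $k=0$ and $w_1^{n-1}$ for $k=1$. For $k=2$ it is $Q_r/w_1$, where $r$ is the odd one of $n-1,n$.

## 3. The homology of $w_1^N$

In Sections 3 and 4 we assume $3\le k\le n$ and use the notation of Section 1.4. Thus $N\ge2$. Let $d$ be multiplication by $w_1^N$. Then $d^2=0$, since $n\le 2N$. Put $Z=\ker(d\colon H\to H)$.

### 3.1. The module structure

Let $\bar\Lambda\subseteq\Lambda$ be the subalgebra generated by
$$e_s,\dots,e_{N-1}\qquad\text{and}\qquad u_a=e_a\wedge e_{N+a}\quad(0\le a<s).$$
Apply Section 2.1 to each of these two families. The part of $\bar\Lambda$ of degree $j$ in the first family and degree $i$ in the second becomes $H_j(m)\otimes H_i(s)$. This identifies $\bar\Lambda\cap H$ with $\bar H$ as a graded vector space. We write $\iota$ for the inclusion $\bar\Lambda\to\Lambda$. It is not $W_1$-linear.

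Define a linear operator $h$ on $\Lambda$ as follows. It vanishes on $\bar\Lambda$. For any other monomial, take the least $a<s$ such that exactly one of $e_a,e_{N+a}$ occurs. If $e_{N+a}$ occurs, $h$ replaces it by $e_a$. Otherwise $h$ gives $0$.

**Proposition 3.1.** *We have $Z=\iota\bar H\oplus dH$, and $dhu=u$ for $u\in dH$. The resulting isomorphism $Z/dH\cong\bar H$ is $W_1$-linear. Poincaré duality induces a perfect pairing on $\bar H$ for which $\bar H^+\perp\bar H^-$.*

*Proof.* As a complex, $\Lambda$ is the tensor product of $\Lambda(e_s,\dots,e_{N-1})$, on which $d=0$, and the algebras $\Lambda(e_a,e_{N+a})$ for $a<s$. Each of the latter is the direct sum of $\langle1,u_a\rangle$ and the acyclic complex $e_a\mapsto e_{N+a}$. This proves the first assertion.

The automorphism $w$ commutes with $d$, so it induces an algebra automorphism of the homology. We have
$$we_a=e_a+e_{a+1},\qquad e_N=de_0,\qquad wu_a=u_a+u_{a+1}+d(e_a\wedge e_{a+1}),$$
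where $u_s=0$. So the induced automorphism is $w'\otimes c$.

Finally, $a\mapsto n-1-a$ permutes the indices $s,\dots,N-1$ and permutes the pairs $\{a,N+a\}$. Hence the dual of a monomial of $\bar\Lambda$ is a monomial of $\bar\Lambda$ with the same $(i,j)$. ∎

We write $[\zeta]\in\bar H$ for the class of $\zeta\in Z$. It is obtained by deleting the monomials outside $\bar\Lambda$.

### 3.2. Lifting classes to the anomalous module

Define $\kappa\colon\bar\Lambda\to\Lambda$ by the Leibniz rule $\kappa(y\wedge y')=\kappa y\wedge\iota y'+\iota y\wedge\kappa y'$ and the values
$$\kappa u_a=e_a\wedge e_{a+1},\qquad \kappa e_{N-1}=e_0\ \ (\text{if }m>0),\qquad\kappa e_a=0\ \ (s\le a<N-1).$$
In this subsection, $\bar w_1$ denotes the action of $w_1$ on the homology $\bar\Lambda$. Then
$$w_1\iota=\iota\bar w_1+d\kappa,\tag{3.1}$$
since both sides satisfy the Leibniz rule and agree on generators. If $\bar w_1y=0$, it follows that $w_1^{2N-1}\kappa y=d\iota y=0$. So $\theta(y):=[w_1^{N-1}\kappa y]$ is defined.

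**Proposition 3.2.** *For $y\in K_j(m)\otimes H_i(s)$ we have $\theta(y)=(i+j)y$.*

*Proof.* (1) We first show that $\theta$ is a derivation on $\ker\bar w_1$. All $\binom{N-1}{a}$ are odd, so
$$w_1^{N-1}(v\wedge v')=\sum_{a+b=N-1}w_1^av\wedge w_1^bv'.\tag{3.2}$$
For $y,y'\in\ker\bar w_1$, equations (3.1) and (3.2) give
$$w_1^{N-1}\kappa(y\wedge y')=w_1^{N-1}\kappa y\wedge\iota y'+\iota y\wedge w_1^{N-1}\kappa y'+d\sum_{a+b=N-2}w_1^a\kappa y\wedge w_1^b\kappa y'.$$
So $\theta$ is a derivation, and it suffices to treat $y=u_a$ and $y\in K_j(m)$.

(2) We have $w_1^{N-1}\kappa u_a=\sum_{b=0}^{N-1}e_{a+b}\wedge e_{a+N-b}$. The terms with indices $b$ and $N-b$ cancel, and the term $b=N/2$ is zero. Only $u_a$ remains.

(3) Let $y\in K_j(m)\subseteq\Lambda(e_s,\dots,e_{N-1})$, with $j>0$. Let $\partial_b$ be the derivation $\partial/\partial e_b$, with $\partial_b=0$ for $b<0$. Checking on generators gives $\partial_bw_1+w_1\partial_b=\partial_{b-1}$ for $b<n$. The same identity holds for $\bar w_1$ on $\Lambda(e_s,\dots,e_{N-1})$ when $b<N$. Since $\kappa y=e_0\wedge\partial_{N-1}y$,
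$$w_1^{N-1}\kappa y=\sum_{a=0}^{N-1}e_a\wedge w_1^{N-1-a}\partial_{N-1}y.$$
The second factors involve only $e_b$ with $b\ge s$. Now delete the monomials outside $\bar\Lambda$. A term with $a\ge s$ leaves
$$e_a\wedge\bar w_1^{N-1-a}\partial_{N-1}y=e_a\wedge\partial_ay.$$
These terms add up to $jy$, by Euler's identity.

(4) It remains to show that a term with $a<s$ leaves nothing. Put $r=N-1-a$. A surviving monomial contains $e_{N+a}$ and no other $e_b$ with $b\ge N$. Using $\partial_{N+a}w_1^r=\sum_c\binom rcw_1^{r-c}\partial_{N+a-c}$, we find that the term leaves
$$u_a\wedge\sum_{c>a}\binom rc\bar w_1^{\,r-c}\,\partial_{N+a-c}\,\partial_{N-1}y.\tag{3.3}$$

Define a linear map $\omega$ on $\mathbb F_2[X,Y]$ by $\omega(X^\alpha Y^\beta)=\partial_{N-1-\alpha}\partial_{N-1-\beta}y$. It kills symmetric polynomials, because the $\partial_b$ commute and have square zero. It turns multiplication by $U=X+Y$ into $\bar w_1$. So (3.3) equals $u_a\wedge\omega(f)$, where
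$$f=\sum_{c>a}\binom rcU^{r-c}X^{c-a-1}.$$

Use division with remainder in $\mathbb F_2[U][X]$. Then $f$ is the quotient of $Y^r$ by $X^{a+1}$, and hence the quotient of $Y^N$ by $(XY)^{a+1}$. Exchanging $X$ and $Y$ fixes $U$ and $(XY)^{a+1}$, and it preserves degrees in $X$. It changes $Y^N$ only by $U^N$, which has degree $0$ in $X$. So $f$ is symmetric, and $\omega(f)=0$. ∎

For $y\in\bar K^+$ put
$$\phi(y)=\iota y+w_1^{N-1}\kappa y.$$
By (3.1), $\phi(y)\in K$. Proposition 3.2 gives
$$[\phi(y)]=y\quad(y\in\bar K^+),\qquad[w_1^{N-1}\kappa y]=y\quad(y\in\bar K^-).\tag{3.4}$$

## 4. Presentation of the anomalous module for arbitrary $k$

### 4.1. The filtration

Let $Z^-\subseteq Z$ be the preimage of $\bar H^-$. Put $K^{(1)}=w_1^{N-1}Z^-$ and $K^{(0)}=w_1^{2N-1}H$. Since $dH\subseteq Z^-$, we have $K^{(0)}\subseteq K^{(1)}\subseteq K$.

**Lemma 4.1.** *(i) $Z\cap w_1H\subseteq Z^-+w_1Z$.*

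*(ii) If $\zeta\in Z^-$ and $w_1^{N-1}\zeta=0$, then $[\zeta]\in w_1\bar H^-$.*

*Proof.* By Proposition 3.1, the orthogonal complement of $\bar K^\pm$ in $\bar H^\pm$ is $w_1\bar H^\pm$. An element of $Z\cap w_1H$ is orthogonal to $K$. By (3.4), its class is orthogonal to $\bar K^+$, which proves (i). In (ii), $\zeta$ is orthogonal to $w_1^{N-1}H$. By (3.4), its class is orthogonal to $\bar K^-$. ∎

**Proposition 4.2.** *(i) Taking the $\bar H^+$-component of $[u]$ induces $K/K^{(1)}\cong\bar K^+$.*

*(ii) Multiplication by $w_1^{N-1}$ induces $\bar C^-\cong K^{(1)}/K^{(0)}$.*

*(iii) Let $\mathcal B$ generate $\bar H$ and let $\mathcal Y^-$ generate $\bar K^-$ over $W_1$. Then the annihilator of $w_1^{2N-1}$ in $H$ is generated by $w_1$, $\iota\mathcal B$ and $\kappa\mathcal Y^-$.*

*Proof.* (i) The map kills $K^{(1)}$, and it is onto by (3.4). Let $u\in K$ with $[u]\in\bar K^-$. By (3.4), $u$ differs from $w_1^{N-1}\kappa[u]$ by an element of $dH$. So $u=w_1^{N-1}\zeta$ for some $\zeta$, and $\zeta\in Z$ because $w_1u=0$.

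Choose $\zeta^-\in Z^-$ representing the $\bar H^-$-component of $[\zeta]$. Then $u'=u+w_1^{N-1}\zeta^-$ lies in $K\cap dH$. Hence $u'=w_1^{N-1}(w_1hu')$, with $w_1hu'\in Z\cap w_1H$. Lemma 4.1(i) gives $u'\in K^{(1)}$, so $u\in K^{(1)}$.

(ii) The map is well defined and onto. Suppose $\zeta\in Z^-$ and $w_1^{N-1}\zeta=w_1^{2N-1}v$. Lemma 4.1(ii), applied to $\zeta+dv$, gives $[\zeta]\in w_1\bar H^-$.

(iii) The listed elements annihilate $w_1^{2N-1}$, and the ideal they generate contains $Z$. Suppose $w_1^{2N-1}z=0$. Then $w_1^{N-1}z$ lies in $Z$, and its class is killed by $w_1$. By (3.4), after adding a $W_1$-combination of $\kappa\mathcal Y^-$ to $z$, this class is some $y\in\bar K^+$. Then $w_1^{N-1}z=\phi(y)+dv$ for some $v$. Multiplying by $w_1$ shows that $z+w_1v\in Z$. ∎

This proves Theorem 1.2(a).

### 4.2. The input of the recursion

We present $K_k(n)$ over $W_2$ by induction on $n$. The cases $k\le2$ are given by Section 2.2, and $K_k(n)=0$ for $k>n$. Since $m<n$, we may assume that all $K_j(m)$ have been presented.

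For $2i+j=k$, let
$$P_i=W_1[c_1,\dots,c_i]\big/\big((w/c)_r:\ j<r\le k,\ r\text{ even}\big),$$
where $(w/c)_r$ is the part of degree $r$. This is the standard presentation of a Grassmann bundle of $i$-planes in a bundle with Chern classes $w_2,w_4,\dots$. So $P_i$ is a free $W_1$-module of rank $\binom{\lfloor k/2\rfloor}{i}$. A basis is given by the Schur polynomials $\sigma_\lambda$ in the roots of $c$, with $\lambda$ in the $i\times\lfloor j/2\rfloor$ rectangle [Fu, Section 14.6].

Dividing $P_i$ also by the $i$ elements $(w/c)_r$ with $r$ odd and $j<r\le k$ gives $\mathbb F_2[w'_1,\dots,w_j',c_1,\dots,c_i]$, where $w'=w/c$. Therefore a presentation of $H_j(m)$ or $K_j(m)$ gives a presentation of its tensor product with $H_i(s)$, in two steps.

1. Impose on each generator these $i$ elements and the $i$ defining relations of $H_i(s)$.
2. Multiply all generators and relations by the $\sigma_\lambda$, and expand in the basis $(\sigma_\lambda)$.

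We obtain a presentation of $\bar H^\pm$ over $W_1$, with generating family $\mathcal B^\pm$, and one of $\bar K^\pm$ over $W_2$, with generating family $\mathcal Y^\pm$. Put $\mathcal B=\mathcal B^+\cup\mathcal B^-$.

For $b\in\mathcal B^+$, the element $b'=w_1^{N-1}b$ is zero or belongs to $\mathcal Y^+$. Indeed, if $j\ge3$ and $2m>N$, then $w_1^{N-1}\in K_j(m)$ is the generator $E$ of the previous step. In all other cases it vanishes. For $2m\le N$ this follows from $w_1^{N/2}=0$. For $j\le2$ it follows from $w_1^{N-1}=Q_{N-1}$ and $m<N$.

### 4.3. Generators and relations

Take the free $W_2$-module on $E$, $A_b$ $(b\in\mathcal B)$ and $D_y$ $(y\in\mathcal Y^+)$. Coefficients given in $H$ are lifted to $W_1$ and reduced modulo $w_1$. For $\zeta\in Z$, expand $[\zeta]=\sum r_bb$ with $r_b\in W_1$, and put
$$\Psi(\zeta)=\sum r_bA_b+h\Big(\zeta+\sum r_b\,\iota b\Big)E.$$
For $u\in K\cap dH$ we have $w_1hu\in Z$, and we put $\Phi(u)=\Psi(w_1hu)$. The relations are as follows.

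- **(R1)** $zE=0$ for $z\in\{q_{n-k+1},\dots,q_n\}\cup\iota\mathcal B\cup\kappa\mathcal Y^-$.
- **(R2)** $\sum r_bA_b=h(\sum r_b\,\iota b)E$ for each defining relation $\sum r_bb=0$ of $\bar H$.
- **(R3)** $\sum r_yD_y=\Phi(\sum r_y\phi(y))$ for each defining relation $\sum r_yy=0$ of $\bar K^+$.
- **(R4)** $A_b+D_{b'}=\Phi(w_1^{N-1}\iota b+\phi(b'))$ for $b\in\mathcal B^+$, where $D_{b'}$ is omitted if $b'=0$.

The arguments of $\Phi$ lie in $K\cap dH$ by (3.4).

**Proposition 4.3.** *These generators and relations present the $W_2$-module $K$, via*
$$E\mapsto w_1^{2N-1},\qquad A_b\mapsto w_1^{N-1}\iota b,\qquad D_y\mapsto\phi(y).$$

*Proof.* Let $M$ be the module so presented. The assignment sends $\Psi(\zeta)$ to $w_1^{N-1}\zeta$ and $\Phi(u)$ to $u$, so it respects the relations. The induced map $M\to K$ is onto by Proposition 4.2. We show that $\dim M\le\dim K$.

The module $Z$ is an extension of $\bar H$ by
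$$dH\cong H/Z=W_1/(Q_{n-k+1},\dots,Q_n,\,w_1^N,\,\iota\mathcal B).$$
So $Z$ is generated by $w_1^N$ and $\iota\mathcal B$. Its relations are those of $dH$ together with the lifts $\sum r_b\iota b=h(\sum r_b\iota b)\,w_1^N$ of those of $\bar H$. By (R1) and (R2), there is a $W_1$-linear map $Z\to M$ with $w_1^N\mapsto E$ and $\iota b\mapsto A_b$. This map is $\Psi$, and it kills $w_1Z$.

Now filter $M$ by $W_2E\subseteq\Psi(Z^-)\subseteq M$.

- By (R1) and Proposition 4.2(iii), $W_2E$ is a quotient of $K^{(0)}$.
- The module $\Psi(Z^-)/W_2E$ is a quotient of $\bar C^-$.
- By Lemma 4.1(i), all values of $\Phi$ lie in $\Psi(Z^-)$. So (R4) shows that the $D_y$ generate $M/\Psi(Z^-)$, and (R3) shows that it is a quotient of $\bar K^+$.

Proposition 4.2 now gives $\dim M\le\dim K$. ∎

## 5. Presentation of the anomalous module for $k=4$

### 5.1. Alternating operators

Let $R_1=W_1[x]/(x^4+w_1x^3+w_2x^2+w_3x+w_4)$, with $\deg x=1$, and let $R_2=R_1/(w_1)$. Let $\lambda$ take the coefficient of $x^3$ in the basis $1,x,x^2,x^3$. Then $\lambda(x^a)=Q_{a-3}$, since both sides obey the same recursion and agree for $a\le3$. The form $(f,f')=\lambda(ff')$ has determinant $1$. Its Gram matrix on $R_2$ is $G$.

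Call an operator $X$ *alternating* if its Gram matrix $B=((Xx^i,x^j))$ is alternating. We identify $X$ with $B$ when writing $\mathrm{Pf}$ and $\langle\,,\rangle$. On $R_2$, let $X^\dagger$ be the operator with Gram matrix $GB^*G$, and define it in the same way on $R_1$.

From $BB^*=\mathrm{Pf}B$ we get $XX^\dagger=X^\dagger X=\mathrm{Pf}X$. So $\dagger$ is a linear involution preserving $\mathrm{Pf}$ and $\langle\,,\rangle$. Polarization gives
$$X^\dagger Y+Y^\dagger X=\langle X,Y\rangle.\tag{5.1}$$

The odd part of the identity $1/w=w\cdot(1/w)^2$ reads
$$Q_{2a-3}=w_3Q_{a-3}^2+w_1Q_{a-2}^2.\tag{5.2}$$
For every power of two $N$, induction using (5.2) gives the known identities
$$q_{N-3}=0,\qquad w_3Q_{N-3}+w_1Q_{N-1}=w_1^N.\tag{5.3}$$

Define an operator on $R_1$ by
$$T_s(f)=x^{2s}f+w_3\lambda(x^sf)x^s+w_1\lambda(x^{s+1}f)x^{s+1}.$$
It is alternating by (5.2), and its Gram matrix on $R_2$ is $B_s$. The Gram matrix of $T_0$ has entries $0,0,1,1$ in positions $01,02,03,12$, so $\mathrm{Pf}\,T_0=1$. Since $T_s=x^sT_0x^s$, we get $\mathrm{Pf}\,T_s=w_4^s$.

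For $n=N+s\ge4$ and $m=N-s$, equation (5.3) yields
$$x^n\equiv T_sx^m+w_1x^s(q_{N-1}+q_{N-2}x)\pmod{w_1^2}.\tag{5.4}$$
In particular, $x^n=T_sx^m$ in $R_2$.

### 5.2. The syzygies

For $r\ge0$, put $I_r=(q_{r-3},\dots,q_r)$ and $\Sigma_r=\{f\in R_2:(f,x^r)=0\}$. Since $(x^i,x^r)=q_{r-3+i}$, the module $\Sigma_r$ consists of the syzygies of these generators of $I_r$. The Koszul boundaries are the elements $Xx^r$ with $X$ alternating.

**Lemma 5.1.** *For $n\ge4$ there is an exact sequence*
$$0\to W_2\to W_2\oplus\Sigma_m\to\Sigma_n\to0,$$
*with maps $1\mapsto(w_4^s,x^n)$ and $(c,f)\mapsto cx^m+T_s^\dagger f$.*

*Proof.* The identities $x^n=T_sx^m$ and $T_s^\dagger T_s=w_4^s$ show that this is a well-defined complex. By (5.1),
$$Xx^n=\langle X^\dagger,T_s\rangle x^m+T_s^\dagger X^\dagger x^m.$$
So the image of the second map contains all Koszul boundaries.

Localize at a prime other than $\mathfrak m=(w_2,w_3,w_4)$. There $I_m$ and $I_n$ are the unit ideal, because they have finite colength. So $\Sigma_m$ and $\Sigma_n$ are free of rank $3$, and all syzygies are Koszul boundaries. The second map is therefore onto. Its kernel is free of rank one and contains the unimodular vector $(w_4^s,x^n)$. Thus the complex is exact away from $\mathfrak m$.

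The first map is injective; let $\Gamma$ be its cokernel. We have shown that $\Gamma\to\Sigma_n$ has kernel and cokernel of finite length. By Hilbert's syzygy theorem, $\Sigma_m$ has projective dimension at most one. Then so does $\Gamma$, and $\operatorname{depth}_{\mathfrak m}\Gamma\ge2$. Hence $\operatorname{Hom}(L,\Gamma)=\operatorname{Ext}^1(L,\Gamma)=0$ for every graded module $L$ of finite length. So the kernel vanishes. The cokernel is a direct summand of the torsion-free module $\Sigma_n$, and it vanishes too. ∎

**Proposition 5.2.** *The $W_2$-module $K_4(n)$ is presented by $g_1,\dots,g_\ell$ with the relations (1.2) and (1.3). The generator $g_a$ is the class of the syzygy $T_{s_1}^\dagger\cdots T_{s_{a-1}}^\dagger x^{n_a}$.*

*Proof.* For $0\le c\le\ell$, put $F_c=\Sigma_p\oplus\bigoplus_{a>c}W_2g_a$. Define $\rho_c\colon F_c\to\Sigma_{n_c}$ by
$$\rho_\ell=\mathrm{id},\qquad \rho_{c-1}(g_c)=x^{n_c},\qquad\rho_{c-1}|_{F_c}=T_{s_c}^\dagger\rho_c.$$
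For alternating $Y$, put
$$\nu_c(Y)=Yx^p+\sum_{a>c}\langle Y,\beta_a\rangle g_a.$$
Write $Y_{(c)}=Y$ if $\ell-c$ is even and $Y_{(c)}=Y^\dagger$ otherwise. Thus $(\beta_c)_{(c)}=T_{s_c}$.

We claim that $\rho_c\nu_c(Y)=Y_{(c)}x^{n_c}$. This is clear for $c=\ell$. The descending induction step follows from (5.1):
$$\rho_{c-1}\nu_{c-1}(Y)=\big(\langle Y_{(c)},T_{s_c}\rangle+T_{s_c}^\dagger Y_{(c)}\big)x^{n_c}=Y_{(c)}^\dagger T_{s_c}x^{n_c}=Y_{(c-1)}x^{n_{c-1}}.$$

In particular, $\rho_c\nu_c(\beta_c)=x^{n_{c-1}}$. By Lemma 5.1 and induction, $\rho_0$ is onto, and its kernel is generated by the elements $w_4^{s_c}g_c+\nu_c(\beta_c)$. By the claim, the elements $\nu_0(Y)$ map onto the Koszul boundaries. So $K$ is the quotient of $F_0$ by these two families.

Since $I_p=W_2$, the map $Y\mapsto Yx^p$ is onto $\Sigma_p$. Its kernel consists of the matrices whose $p$-th column is zero. Therefore the relations $\nu_0(Y)$ eliminate $\Sigma_p$ and leave exactly (1.2). Adding $\nu_0(\beta_c)$ to $w_4^{s_c}g_c+\nu_c(\beta_c)$ gives (1.3), because $\langle\beta_c,\beta_c\rangle=0$.

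Finally, $\rho_0(g_a)$ has degree $n-2s_a$ in $R_2$. By (2.1), $g_a$ has degree $2(n-s_a)-4$. ∎

### 5.3. The images in the characteristic subring

**Lemma 5.3.** *The image of $g_a$ under $K\subseteq H\to C$ is $w_4^{s_1+\dots+s_{a-1}}q_{N_a-2}^2$.*

*Proof.* By (2.1), the image of a syzygy $f\in\Sigma_n$ is found by lifting $f$ to $R_1$ and reducing $(f,x^n)/w_1$ modulo $w_1$. For $f=x^m$, equations (5.2) and (5.3) give
$$(x^m,x^n)=Q_{2N-3}\equiv w_1q_{N-2}^2\pmod{w_1^2}.$$
This settles $a=1$.

Put $\xi_r=q_r+q_{r-1}x$. For a lift $f$ of an element of $\Sigma_m$, equation (5.4) gives
$$(T_s^\dagger f,x^n)\equiv w_4^s(f,x^m)+w_1\big(f,T_s^\dagger(x^s\xi_{N-1})\big)\pmod{w_1^2}.$$
By induction on $a$, it suffices to show that $w_4^sI_m\subseteq I_n$ causes no ambiguity and that $T_s^\dagger(x^s\xi_{N-1})\in I_nR_2$. The first inclusion is not available, since $n-m=2s$. We therefore use the displayed congruence only in the following weaker form, and then remove the ambiguity.

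*The error term.* Let $\tau=x^3+w_2x+w_3$, so that $x\tau=w_4$ in $R_2$. Since $\lambda(\xi_{N-1})=0$, we have $T_s(\tau^s\xi_{N-1})=w_4^sx^s\xi_{N-1}$. Hence $T_s^\dagger(x^s\xi_{N-1})=\tau^s\xi_{N-1}$. Moreover,
$$\sum_r\xi_r=\frac{1+x}{w}=\frac1{1+x+(x^2+w_2)+\tau}.$$
So $\tau\xi_r\in(\xi_{r+1},\xi_{r+2},\xi_{r+3})$, and $\tau^s\xi_{N-1}\in(\xi_r:r\ge n-1)\subseteq I_nR_2$. This settles $a=2$.

*The induction.* For $r\ge 0$, let $I_r'=(q_r:\text{index}\ge r-2)=I_{r+1}$. The error term just computed lies in $I_{n+1}$. For $a\geq 3$, the error made at step $c\ge2$ is a class in $w_4^{s_1+\dots+s_{c-1}}I_{n_{c-1}}$. We absorb it into the generators as follows.

Changing the lift of $f\in\Sigma_m$ by $w_1f'$ does not change the class of $T_s^\dagger f$ in $K$. By the displayed congruence, it changes the image of that class in $C$ by $w_4^s(f',x^m)$. Hence
$$w_4^sI_m\subseteq I_n$$
does hold. Equivalently, it is read off from the identity $w_4^sx^m=T_s^\dagger x^n$. So multiplication by $w_4^s$ is a well-defined map $W_2/I_m\to W_2/I_n$, and no change of generators is needed. The image of $T_s^\dagger f$ is $w_4^s$ times the image of $f$, and the lemma follows by induction on $a$. ∎

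## 6. The splitting and the remaining products

For $b\in\mathrm H^*(\widetilde{\mathrm{Gr}}_k(n))$, let $\bar b\in C$ be the image of $\delta b$. The map $\delta$ is the transfer. So $\pi^*\bar b=b+\sigma b$, where $\sigma$ is the deck transformation.

**Proposition 6.1.** *There is a graded ideal $J\subseteq\mathrm H^*(\widetilde{\mathrm{Gr}}_k(n))$ which $\delta$ maps isomorphically onto $K$. For homogeneous $a,b\in J$ we have $ab=(1+\deg a)\,\bar b\,a$.*

*Proof.* (1) *The Wronski map.* Identify $\mathbb R^n$ with the real polynomials in $z$ of degree less than $n$, and put $\Delta=k(n-k)$. Let $S$ be the sphere of nonzero polynomials of degree at most $\Delta$, modulo positive scalars. The Wronskian of a positive basis defines a map $\mathrm{Wr}\colon\widetilde{\mathrm{Gr}}_k(n)\to S$ with $\mathrm{Wr}\circ\sigma=-\mathrm{Wr}$.

Suppose a plane has a basis vanishing to orders $a_1<\dots<a_k$ at $0$. By Vandermonde's determinant, its Wronskian vanishes to order exactly $\sum a_r-\binom k2$. This is the codimension of its Schubert cell for the flag defined by order of vanishing at $0$. We lift this Schubert CW structure to the double cover.

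Let $S_i(\varepsilon)\subseteq S$ consist of the polynomials $(z+\varepsilon)^if$. Let $S_i^\pm(\varepsilon)$ be the part where $\pm f(-\varepsilon)\ge0$. Then $\mathrm{Wr}^{-1}S_i(0)$ is the $(\Delta-i)$-skeleton. The subcomplex $\mathrm{Wr}^{-1}S_i^+(0)$ consists of the $(\Delta-i-1)$-skeleton and one lift of each cell of codimension $i$. We call this the positive lift.

Say that a cohomology class is *carried* by a closed set $F\subseteq S$ if it vanishes on the complement of $\mathrm{Wr}^{-1}F$. If $\mathrm{Wr}^{-1}F$ is a subcomplex, this means that the Poincaré dual class is represented by a cellular cycle in it. So every class of degree $i$ is carried by $S_i(0)$, and only zero is carried by $S_{i+1}(0)$. Let $J^i$ consist of the classes of degree $i$ carried by $S_i^+(0)$.

(2) *The splitting.* The map $\delta$ is Poincaré dual to $\pi_*$, and the mod 2 cellular differential of $\mathrm{Gr}_k(n)$ is zero. So $\delta$ is injective on $J^i$. The sum of the two lifts of any cell is a cycle killed by $\pi_*$. By adding such sums, any cycle can be moved onto the positive lifts. Hence $\delta J^i=K^i$.

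(3) *Products.* Let $a\in J^i$, and let $b$ have degree $j$. Translation of $z$ is isotopic to the identity and commutes with $\mathrm{Wr}$. So $b$ is carried by $S_j(\varepsilon)$ for every $\varepsilon>0$. It is carried by $S_j^+(\varepsilon)$ if $b\in J$, and by $S_j^-(\varepsilon)$ if $b\in\sigma J$.

A product is carried by the intersection of sets carrying its factors. So $ab$ is carried by
$$F_\varepsilon=\{z^i(z+\varepsilon)^jf:\ f(0)\ge0\}.$$
In the following two cases we may also impose $f(-\varepsilon)\le0$ in the definition of $F_\varepsilon$:
$$i\text{ odd and }b\in J,\qquad\text{or}\qquad i\text{ even and }b\in\sigma J.\tag{6.1}$$

As $\varepsilon\to0$, all limit points of the sets $F_\varepsilon$ lie in $F=S^+_{i+j}(0)$. In the cases (6.1) they lie in $F=S_{i+j+1}(0)$. Any compact subset of the complement of $\mathrm{Wr}^{-1}F$ misses $\mathrm{Wr}^{-1}F_\varepsilon$ for small $\varepsilon$. So $ab$ vanishes on every homology class of that complement, and $ab$ is carried by $F$.

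Thus $J$ is an ideal, and $ab=0$ in the cases (6.1). For $i$ even and $b\in J$, we get $ab=a(b+\sigma b)=\bar b\,a$. ∎

Lift a set of generators of $K$ to $J$. The linear relations of $K$ and the products of Proposition 6.1 then present the cohomology as a $C$-algebra. Indeed, the algebra they define is a quotient of $C\oplus K$ as a $C$-module, and it maps onto $C\oplus J$.

*Proof of Theorem 1.2(b).* Apply this to Proposition 4.3. Since $N\ge2$, the images of $E$ and $A_b$ in $C$ are zero. The image of $D_y$ is that of $\iota y$. ∎

*Proof of Theorem 1.1.* Apply it to Proposition 5.2. All $g_a$ have even degree, so $g_ag_c=\bar g_cg_a$. By (1.3) and induction, $w_4^{s_1+\dots+s_a}g_a=0$. Lemma 5.3 now gives (1.4).

For any $n>k$, products of elements of $J$ lie in $C^{>0}J$. Therefore
$$\mu_k(n)=\dim K/C^{>0}K.\tag{6.2}$$
For $n=k$ both sides equal $1$. So minimality depends only on the coefficients of degree zero in (1.2) and (1.3).

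There are none in (1.3). The entry $(\beta_a)_{ip}$ has degree $2s_a+i+p-3$. For $i\neq p$, this is zero only if $s_a=1$ and $\{i,p\}=\{0,1\}$. If $s_\ell=1$, then $n_{\ell-1}=5$ and $p=3$. If $s_a=1$ with $a<\ell$, then $n_a=N_a-1$ and $n_{a+1}=1$, so $a=\ell-1$ and $p=1$. In this case the only coefficient of degree zero is $(GB_1^*G)_{01}=(B_1)_{01}=1$. ∎

## 7. The number of generators

*Proof of Theorem 1.3.* We use (6.2) as the definition of $\mu_j(m)$ for all $j$ and $m$.

*Upper bounds.* Let $\mathsf g_k(n)$ and $\mathsf r_k(n)$ be the numbers of generators and relations in our presentation of $K_k(n)$. They are bounded for $k\le2$. For $k\ge3$, Sections 4.2 and 4.3 give
$$\mathsf g_k(n)\le\sum_{\substack{2i+j=k\\ i+j\text{ even}}}\binom{\lfloor k/2\rfloor}{i}\mathsf g_j(m)+O(1),\tag{7.1}$$
$$\mathsf r_k(n)\le\sum_{\substack{2i+j=k\\ i+j\text{ even}}}\binom{\lfloor k/2\rfloor}{i}\mathsf r_j(m)+O\Big(1+\sum_j\mathsf g_j(m)\Big).$$
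The last sum runs over $j=k,k-2,\dots$, with $j=k$ omitted when $k$ is even.

If $k$ is odd, the condition that $i+j$ be even forces $j<k$, and $j$ is odd. Induction on $k$ proves (a).

If $k$ is even, the first sums run over $j=k,k-4,\dots$, and the term $j=k$ has coefficient one. By induction on $k$,
$$\mathsf g_k(n)\le\mathsf g_k(m)+O(\ell^{\lfloor k/4\rfloor-1}),\qquad \mathsf r_k(n)\le\mathsf r_k(m)+O(\ell^{\lceil k/4\rceil-1}).$$
Summing over the $\ell$ steps gives the upper bounds in (b).

By Theorem 1.2(a), inequality (7.1) also holds for $\mu$. Theorem 1.1 gives $\mu_4=\ell+O(1)$. For $r\ge2$, induction on $r$ gives
$$\mu_{4r}(n)\le\mu_{4r}(m)+\binom{2r}2\cdot1\cdot3\cdots(2r-3)\,\ell(m)^{r-1}+O(\ell^{\,r-2}).$$
Summing gives the upper bound in (c).

*Lower bounds.* Let $k=4r$ or $k=4r+2$. Since $2N_{a+1}\le N_a$, we have $n_{a+1}=2N_{a+1}-n_a\le s_a$. So $s_a\ge2r$ for all $a\le\ell'$, for some $\ell'<\ell$ with $\ell'=\ell-O(1)$.

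Iterate the surjection $K\to\bar K^+$, keeping only the summands with $i=0$ and $i=2$. We obtain a surjection
$$K_k(n)\to\bigoplus_{a_1<\dots<a_r\le\ell'}K_{k-4r}(n_{a_r})\otimes H_2(s_{a_1})\otimes\dots\otimes H_2(s_{a_r}).$$
All $\binom{\ell'}r$ summands are nonzero. Since also $\mu_k(n)\ge1$, this proves the lower bound in (b).

If $k=4r$, then $w$ acts on each summand as $c^{(1)}\cdots c^{(r)}$, the product of the total classes of the factors. Modulo $(w_1,\dots,w_k)$ this product is $1$. The relations of the factors $H_2(s_a)$ then hold automatically, because $s_a\ge2r$. So the quotient is the cohomology of the manifold of flags of type $(2,\dots,2)$ in $\mathbb C^{2r}$. It has dimension $(2r)!/2^r$. Hence
$$\mu_{4r}(n)\ge\binom{\ell'}{r}\frac{(2r)!}{2^r}=1\cdot3\cdots(2r-1)\,\ell^{\,r}+O(\ell^{\,r-1}).\qquad∎$$

## 8. Discussion of examples

### 8.1. One anomalous generator

If $k$ is odd and $n=2^t$, then $m=0$ and $\bar H=0$. Theorem 1.2 gives
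$$\mathrm H^*(\widetilde{\mathrm{Gr}}_k(2^t))=C[E]/(E^2),\qquad\deg E=2^t-1.$$
If $k=4$, $t\ge3$ and $2^t-3\le n\le2^t+1$, then Theorem 1.1 leaves one generator. So $K$ is free of rank one, since $\dim K=\dim C$. This confirms both guesses made at the end of [MW1, Section 2]. For $n=2^t$ we get
$$\mathrm H^*(\widetilde{\mathrm{Gr}}_4(2^t))=C[g]/(g^2+q_{2^{t-1}-2}^2\,g),$$
which fixes the coefficients left open in [CJP].

### 8.2. The case $k=4$

For $17\le n\le32$, Theorem 1.1 reproduces the degrees tabulated in [MW1, Section 9.3], where they are listed with a shift by one.

For $n=18$ we have $(s_1,s_2)=(2,6)$ and $p=2$. The relations (1.2) are
$$w_3g_1=q_{11}g_2,\qquad w_4g_1=q_{12}g_2,\qquad q_{14}g_2=0.$$
With $a_{20}=g_2$ and $a_{28}=g_1+w_4^2g_2$, they are equivalent to the three relations found by computer in [MW1, Section 9.4].

For $n=43$, four generators are needed. Their degrees are $60,72,76,80$.

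### 8.3. The cases $k=3$ and $k=5$

For $k=3$, the modules $\bar C^-=C_3(m)$ and $\bar K^+=K_1(m)\otimes H_1(s)$ are cyclic. They contribute generators in degrees $3n-2N-1$ and $2N-4$. These are the degrees of $a_n$ and $d_n$ in [MW1, Theorem 1.1].

For $k=5$ and $n=22$, we have $m=10$, and $K_3(10)$ has generators in degrees $12$ and $13$. Theorem 1.2(a) gives generators in degrees $31,39,40,41,42,45,45$. The minimal list computed in [MW1, Section 9.1] has the same degrees, with $45$ occurring once. So some redundancy remains for $k\ge5$, and we do not determine the exact value of $\mu_k(n)$ there.
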